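\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pt}{p_{\mathrm T}}
\newcommand{\qt}{q_{\mathrm T}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Cutoff for bootstrap percolation]{Cutoff for near-critical bootstrap percolation on trees and random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bootstrap percolation in which a vertex becomes occupied a random time $Z$ after it has acquired $\theta$ occupied neighbors. The initial density exceeds a first-order transition point by $h$. On a regular tree, the metastable state ends at time $EZ\cdot\alpha h^{-1/2}+O(1)$ if and only if $EZ^3<\infty$, and the transition then has a limiting profile. Biskup and Schonmann treated exponential $Z$. We obtain the corresponding result, again with the optimal moment, for every Galton--Watson tree. On the random regular graph with $n$ vertices we determine the limit law of the transition time for every $h=h_n\to0$. It is asymptotically deterministic when $h\gg n^{-1/3}$, has Gaussian fluctuations down to $h\gg n^{-1/2}$, and is random of order $n^{1/4}$ in the critical window.
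\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix a locally finite graph, an integer $\theta\ge2$ and a random variable $Z$ with values in $(0,\infty)$. At time zero the vertices are occupied independently with probability $p$, and each vertex $x$ receives an independent copy $Z_x$ of $Z$. A vacant vertex $x$ becomes occupied $Z_x$ units of time after it first has $\theta$ occupied neighbors, and it never becomes vacant again. For $Z\equiv1$ this is the usual cellular automaton of bootstrap percolation. For exponential $Z$ it is the usual continuous-time process.

The model goes back to Chalupa, Leath and Reich~\cite{CLR}, and its relation to metastability to Aizenman and Lebowitz~\cite{AL}. On the tree of degree $b+1$ with $b>\theta$, the final density jumps to one at some $\pt\in(0,1)$; see also Balogh, Peres and Pete~\cite{BPP}. Biskup and Schonmann~\cite{BS} showed that, for exponential $Z$ and $p=\pt+h$, the density stays on a plateau until time $\alpha h^{-1/2}+O(1)$ and then rises along a limiting profile. Their proof integrates an ODE, which is available only for exponential $Z$. They suggested that the rise is caused by an event at distance of order $h^{-1/2}$. Shapira~\cite{Sh}, building on Bollob\'as, Gunderson, Holmgren, Janson and Przykucki~\cite{BGHJP}, considered $Z\equiv1$ on Galton--Watson trees. He found that there may be several plateaus, of lengths $h^{-1+1/(2\nu)+o(1)}$ with integer $\nu\ge1$, and asked about the metastable regime on random regular graphs.

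Our first result, Theorem~\ref{thm-tree}, covers all offspring laws and all delay laws. It locates the end of each plateau up to $O(1)$, with a limiting profile, under a moment condition that is necessary and sufficient. On a regular tree the condition is $EZ^3<\infty$, and the rise occurs at time
\begin{equation}
t(h)=EZ\cdot\alpha h^{-1/2}+c_1
\end{equation}
for a constant $c_1$. As a consequence, a vertex that is occupied during the rise is first reached from distance $\alpha h^{-1/2}+O(1)$ (Corollary~\ref{cor}).

Our second result, Theorem~\ref{thm-graph}, answers Shapira's question for every sequence $h_n\to0$. The random regular graph behaves like the tree with $h$ replaced by $h+\sigma Nn^{-1/2}$, where $N$ is standard normal and $\sigma$ is explicit. The profile survives in all regimes. Its position is $t(h)+o(1)$ exactly when $nh^3\to\infty$, although balls of radius $h^{-1/2}$ stop being trees already for $h\ll(\log n)^{-2}$.

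We close with related work. The \emph{final} state on random regular graphs is well understood: Balogh and Pittel~\cite{BP} bounded the critical window by $n^{-1/2}$, and Janson~\cite{J} showed that the threshold is Gaussian in the configuration model. See Rodionov~\cite{R} for growing degrees. The closest results on \emph{time} that we know concern $k$-core peeling in random hypergraphs. Gao and Molloy~\cite{GM} and Gao~\cite{Gao} determined the number of rounds up to a logarithm outside the critical window, and bounded it between $n^{1/4-\epsilon}$ and $n^{3/4+\epsilon}$ inside. Baxter et al.~\cite{Bax} give a physics treatment. For $Z\equiv1$ and $\nu=1$, the passage studied in Section~\ref{sec3} is a real instance of the parabolic implosion of Douady and Lavaurs~\cite{Dou}. Our time-shifted barriers are in the spirit of Fife and McLeod~\cite{FM}, and the exploration in Section~\ref{sec5} is that of Janson and Luczak~\cite{JL}.

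\section{Recursion equations with delay}
\noindent
Write $\mu:=EZ$ and $G(t):=P(Z>t)$. Let $\bS$ be the closed subgroup of $\R$ generated by the support of $Z$. After changing the unit of time, $\bS=\R$ or $\bS=\Z$.

Consider the Galton--Watson tree in which the root has $\xi^\circ$ children and every other vertex has an independent copy of $\xi$ children. Both laws are arbitrary; the regular tree has $\xi^\circ=b+1$ and $\xi=b$. The occupation time $T$ of the root is defined as the decreasing limit of its occupation times in finite balls. Let $P_p(t):=P(T\le t)$, where the tree is averaged over as well. Let $Q_p(t)$ be the same quantity when $\xi^\circ$ has the law of $\xi$.

With $\Bin(k,q,\theta)$ the probability that a Binomial$(k,q)$ variable is at least $\theta$, set
\begin{equation}
B(q):=E\Bin(\xi,q,\theta),\qquad F_p(q):=p+(1-p)B(q),\qquad W_p(q):=F_p(q)-q,
\end{equation}
and define $F_p^\circ$ likewise from $\xi^\circ$. Call $f\colon[0,1]\to(0,1]$ \emph{admissible} if it is continuous, non-decreasing and Lipschitz on each $[\epsilon,1]$. For $X$ with values in $[0,1]$, put
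\begin{equation}
\K_fX(t):=Ef\bigl(X(t-Z)\bigr),\qquad \K_p:=\K_{F_p}.
\end{equation}
This makes sense on $\R$ and on each coset of $\bS$.

\begin{lemma}
For $p>0$, the function $F_p$ is admissible and analytic on $(0,1]$. For $t\ge0$ we have $Q_p(t)=\K_pQ_p(t)$ and $P_p(t)=\K_{F_p^\circ}Q_p(t)$.
\end{lemma}

\begin{proof}
If $g$ is the generating function of $\xi$, then $1-B(q)=\sum_{k<\theta}q^kg^{(k)}(1-q)/k!$, which is analytic for $|1-q|<1$. Continuity at zero follows by bounded convergence. While the root is vacant, the subtrees of its children evolve independently. So for an initially vacant root, $T$ is its delay plus the $\theta$-th smallest of the occupation times of the children in their own subtrees. This holds in each ball, hence in the limit, and gives both equations.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $f$ be admissible. All functions below are bounded and measurable.
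\begin{enumerate}
\item If $D\ge0$ vanishes before $t_0$ and $D(t)\le CED(t-Z)+\epsilon$ on $[t_0,t_1]$, then $D\le C'\epsilon$ there, with $C'$ independent of $D$ and $\epsilon$.
\item Suppose $X\le Y$ before $t_0$, while on $[t_0,t_1]$ we have $\inf Y>0$ and $X-\K_fX\le Y-\K_fY$. Then $X\le Y$ on $[t_0,t_1]$.
\item If $f(q')>q'$, there is a unique $X$ with $X=q'$ on $(-\infty,0)$ and $X=\K_fX$ on $[0,\infty)$. It increases to the least fixed point of $f$ above $q'$, and does not attain it if $f$ is strictly increasing. If $X_n=q'$ on $(-\infty,0)$ and $\sup_{t\ge0}|X_n-\K_fX_n|\to0$, then $X_n\to X$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $z>0$ with $CP(Z\le z)\le1/2$ and induct over intervals of length $z$. For (2), apply (1) to $(X-Y)^+$. In (3), iterating $\K_f$ on $[0,\infty)$ from the constant $q'$ produces a non-decreasing solution. Its limit is a fixed point, and is the least one by (2). If $f$ is strictly increasing and the limit were attained at $t$, it would be attained at $t-Z$ a.s., and so eventually at a negative time. Uniqueness and convergence follow from (1).
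\end{proof}

We call $X$ in (3) the \emph{solution with past $q'$}. In particular $Q_p$ is the solution with past $0$, and $Q_p(\infty)$ is the least zero of $W_p$.

Let $\pt\in(0,1)$ be any point at which $p\mapsto Q_p(\infty)$ has a jump to the right. Then $W_{\pt}\ge0$ up to the level $\lim_{p\downarrow\pt}Q_p(\infty)$. By analyticity, its zeros up to that level form a finite list
\[
Q_{\pt}(\infty)=q_1<\dots<q_m<q_{m+1}=\lim_{p\downarrow\pt}Q_p(\infty),
\]
and for $j\le m$ the zero $q_j$ has even order $2\nu_j$. Put $\beta_j:=2\nu_j/(2\nu_j-1)\in(1,2]$.

Near $q_j$, the equation $W_{\pt}(q)/(1-B(q))=u^{2\nu_j}$ defines an increasing analytic change of variable $q=q(u)$. Expand $q'(u)/(1-B(q(u)))=\sum_ka_{j,k}u^k$, note that $a_{j,0}>0$, and set
\begin{equation}
A_j(h):=\sum_{k=0}^{\nu_j-1}\frac{\pi\,a_{j,2k}}{\nu_j\sin\frac{(2k+1)\pi}{2\nu_j}}\;h^{-1+\frac{2k+1}{2\nu_j}}.
\end{equation}

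\begin{lemma}\label{lem-int}
For small $\delta>0$, the difference $\int_{q_j-\delta}^{q_j+\delta}\dd q/W_{\pt+h}(q)-A_j(h)$ has a finite limit as $h\downarrow0$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_j$. Since $W_{\pt+h}=W_{\pt}+h(1-B)$, we are integrating $\sum_ka_{j,k}u^k/(u^{2\nu}+h)$. Up to a convergent error we may do so over a symmetric interval, where odd powers drop out. The powers $k\ge2\nu$ are handled by bounded convergence. For the others, extend the integral to $\R$, at the cost of another convergent error, and use $\int_\R u^{2k}(1+u^{2\nu})^{-1}\dd u=\pi/(\nu\sin\frac{(2k+1)\pi}{2\nu})$.
\end{proof}

On the regular tree with $b>\theta$, there is one jump point, and the zeros of $W_{\pt}$ are $q_1=:\qt$, of order two, and $q_2=1$ \cite[Section~2]{BS}. There $m=1$, $\beta_1=2$ and
\begin{equation}
A_1(h)=\alpha h^{-1/2},\qquad \alpha:=\pi\sqrt{\frac{2(1-\pt)}{(1-\qt)W_{\pt}''(\qt)}}.
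\end{equation}
We can now state the main result for trees.

\begin{theorem}\label{thm-tree}
Let $\kappa:=1+\max_j\beta_j\in(2,3]$ and suppose $EZ^\kappa<\infty$.
\begin{enumerate}
\item For each $j\le m$ there is an increasing homeomorphism $\phi_j\colon\R\to(q_j,q_{j+1})$ with $\phi_j=\K_{\pt}\phi_j$. Every non-constant, non-decreasing solution of this equation on $\bS$ with limit $q_j$ at $-\infty$ is the restriction of a translate of $\phi_j$.
\item There are times $t_j(h)=\mu\bigl(A_1(h)+\dots+A_j(h)\bigr)+c_j$ such that
\begin{equation}\label{main}
\sup_{t\in\bS}\Bigl|Q_{\pt+h}(t)-Q_{\pt}(t)-\sum_{j=1}^m\bigl[\phi_j(t-t_j(h))-q_j\bigr]\Bigr|\underset{h\downarrow0}\longrightarrow0.
\end{equation}
The $c_j$ are constants, except that for $\bS=\Z$ and $j\ge2$ they are bounded functions of $h$. The same holds with $P$, $\Pi_j:=\K_{F^\circ_{\pt}}\phi_j$ and $\Pi_j(-\infty)$ in place of $Q$, $\phi_j$ and $q_j$.
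\end{enumerate}
Conversely, suppose only that $\mu<\infty$ and that, for all $j\le m$ and $q\in(q_j,q_{j+1})$,
\begin{equation}\label{hit}
\inf\{t\colon Q_{\pt+h}(t)\ge q\}=\mu\bigl(A_1(h)+\dots+A_j(h)\bigr)+O(1),\qquad h\downarrow0.
\end{equation}
Then $EZ^\kappa<\infty$.
\end{theorem}

For exponential $Z$ with mean one, the equation in (1) reads $\phi'=W_{\pt}(\phi)$, and on the regular tree we recover the theorem of~\cite{BS}. If $\mu=\infty$, comparison with truncated delays shows that the left side of \eqref{hit}, divided by $A_1(h)$, tends to infinity.

\begin{corollary}\label{cor}
On the regular tree with $b>\theta$, suppose $EZ^3<\infty$ and $p=\pt+h$. Let $R$ be the least radius of a ball around the root within which the dynamics eventually occupies the root. Then $T-\mu R$ is tight as $h\downarrow0$. Moreover, under the monotone coupling in $p$, the variable $R-\alpha h^{-1/2}$ is tight on the event that the root stays vacant at $\pt$.
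\end{corollary}

Thus the initial configuration alone determines $T$ up to $O(1)$, even though a sum of $h^{-1/2}$ non-constant delays fluctuates by $h^{-1/4}$.

\begin{remark}
The corollary identifies the distance asked about in~\cite{BS}, but not the shape of the cascade at that distance. We also do not determine the transition time when $EZ^\kappa=\infty$.
\end{remark}

\section{Proof of the cutoff}\label{sec3}
\noindent
Fix $j$ and write $q_*,\nu,\beta,A$ for $q_j,\nu_j,\beta_j,A_j$. Let $J:=[q_*-\delta,q_*+\delta]$, with $\delta$ and $h\ge0$ small, and abbreviate $F:=F_{\pt+h}$ and $W:=W_{\pt+h}$. Throughout, $f$ is an admissible function equal to $F$ on $J$. Constants do not depend on $h$ or $f$. On $J$, the function $W_{\pt}$ is convex and
\begin{equation}\label{Wb}
W\asymp(q-q_*)^{2\nu}+h,\qquad|W'|\le CW^{1/\beta},\qquad|WW''|\le CW^{2/\beta}.
\end{equation}

We compare solutions with orbits of an ODE, in one of two settings:
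\begin{enumerate}
\item[(I)] $\mu<\infty$; then $c:=0$ and $e(\ell):=E\min(Z,Z^2/\ell)$.
\item[(II)] $EZ^{2+a}<\infty$ for some $a\in(0,1]$; then $c:=\mu-EZ^2/(2\mu)$ and $e(\ell):=\ell^{-1-a}$.
\end{enumerate}
In both, $e$ decreases to zero and $e(2\ell)\ge e(\ell)/4$. We may assume $|cW'|\le\mu/2$ and $|W'|\le1/2$ on $J$. The ODE is
\begin{equation}
y'=V(y),\qquad V:=\frac{W}{\mu+cW'}.
\end{equation}
For $h>0$ its orbit $y_h$ crosses $J$ during $[0,S_h]$. By Lemma~\ref{lem-int},
\begin{equation}\label{Sh}
S_h=\mu\int_J\frac{\dd q}W+c\log\frac{W(q_*+\delta)}{W(q_*-\delta)}=\mu A(h)+\mathrm{const}+o(1).
\end{equation}
For $h=0$ there is an orbit $y_-$ on $[0,\infty)$ with $y_-(0)=q_*-\delta$, and an orbit $y_+$ on $(-\infty,0]$ with $y_+(0)=q_*+\delta$. As $h\downarrow0$, we have $y_h\to y_-$ and $y_h(S_h+\cdot)\to y_+$ locally uniformly.

Let $y$ be any of these orbits and $I$ its domain. Put $\ell(t):=1+\operatorname{dist}(t,\partial I)$ and $v:=F\circ y$. Integrating $1/W$ from the nearer end of $J$ gives $W(y(t))\asymp\ell(t)^{-\beta}$. By \eqref{Wb}, at the point $y(t)$ we then have $W'=O(\ell^{-1})$ and $V'=W'/\mu+O(\ell^{-2})$. Therefore
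\begin{equation}\label{vb}
y'\asymp v'=(1+W')V\asymp\ell^{-\beta},\qquad v''=V\bigl(W'/\mu+O(\ell^{-2})\bigr),\qquad v'''=O(\ell^{-\beta-2}).
\end{equation}
Finally, let $r(t):=t/2$ for $y_h$ and $y_-$, and $r(t):=\infty$ for $y_+$. The key estimate concerns an orbit run with a slowly varying time shift.

\begin{lemma}\label{lem-res}
Let $\ell=\ell(t)$ be large and $r=r(t)$. Suppose $Y(u)=y(u+\eta(u))$ for $t-r\le u\le t$, where $|\eta(t)|\le\ell/8$ and all these points $u+\eta(u)$ lie in $I_t:=[t-\frac32r,t+\frac12\ell]$. Then
\begin{equation}\label{res}
\begin{split}
Y(t)-\K_fY(t)={}&\ell^{-\beta}\Bigl\{E\bigl[w(Z)\bigl(\eta(t)-\eta(t-Z)\bigr);Z\le r\bigr]+O\bigl(e(\ell)\bigr)\Bigr\}\\
&+E\bigl[f(Y(t))-f(Y(t-Z));Z>r\bigr].
\end{split}
\end{equation}
Here $0\le w\le C$, and $w(z)\ge1/C$ whenever $z+|\eta(t-z)|\le\ell/4$.
\end{lemma}

\begin{proof}
Put $t':=t+\eta(t)$. On $I_t$ we have $\ell(\cdot)\ge\ell/4$, and $t'-z\in I_t$ for $0\le z\le r$. Since $Y(t)=v(t')-W(y(t'))$, the left side of \eqref{res} equals its last term plus
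\[
E\bigl[v(t'-Z)-v\bigl(t-Z+\eta(t-Z)\bigr);Z\le r\bigr]+\Bigl\{E\bigl[v(t')-v(t'-Z);Z\le r\bigr]-W(y(t'))\Bigr\}.
\]
By the mean value theorem and \eqref{vb}, the first expectation is the term with $w$. It remains to bound the expression in braces by $C\ell^{-\beta}e(\ell)$.

In setting (I), for $z\le r$,
\[
|v(t')-v(t'-z)-zv'(t')|\le C\ell^{-\beta}\min(z,z^2/\ell).
\]
For $z>r\ge(\ell-1)/2$ the same bound holds for $zv'(t')$ alone. So the expectation in braces is $\mu v'+O(\ell^{-\beta}e(\ell))$. Also $\mu v'-W=O(\ell^{-\beta-1})$, and $e(\ell)\ge e(1)/\ell$.

In setting (II) we expand one order further. For $z\le r$ the remainder is at most
\[
C\ell^{-\beta}\min(z^3/\ell^2,z^2/\ell)\le C\ell^{-\beta}z^{2+a}e(\ell).
\]
For $z>r$ the last expression bounds the two Taylor terms themselves. Finally,
\[
\mu v'-\tfrac12EZ^2\,v''-W=VW'\Bigl(\mu-\frac{EZ^2}{2\mu}-c\Bigr)+O(\ell^{-\beta-2}),
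\]
and the bracket vanishes by the choice of $c$.
\end{proof}

\begin{lemma}\label{lem-track}
There are $C_1,L_0$ with the following property. Let $L\ge L_0$ and $0\le\epsilon\le1/10$, with $\epsilon=0$ in setting {\rm(I)}. Let $t_0\le t_1$ be points of $I$ with $\ell(t_0),\ell(t_1)\ge L$, and set
\[
\Delta_+:=C_1\Bigl(\epsilon+\int_{L/2}^{|I|}e(u)\dd u\Bigr),\qquad\Delta_-:=\Delta_++C_1\int_{L/2}^\infty u^\beta G(u/2)\dd u.
\]
Let $X$ be non-decreasing on a coset of $\bS$.
\begin{enumerate}
\item Suppose $\Delta_+\le L/10$, $X\le\K_fX$ on $[t_0,t_1]$, and $X(u)\le y(u+\epsilon(1+t_0-u))$ on $[t_0-r(t_0),t_0)$. Then $X(t)\le y(t+\Delta_+)$ on $[t_0,t_1]$.
\item Suppose $\Delta_-\le L/10$, $X\ge\K_fX$ on $[t_0,t_1]$, and $X(u)\ge y(u-\epsilon(1+t_0-u))$ on $[t_0-r(t_0),t_0)$. Then $X(t)\ge y(t-\Delta_-)$ on $[t_0,t_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<z_0\le z_1$ with $P(z_0\le Z\le z_1)>0$, and let $\bar G(u):=E(Z-u)^+$. For (1) put
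\[
g(u):=e(\ell(u))+\epsilon\bar G\bigl((u-t_0)^+\bigr),\qquad\eta_1(u):=K\int_{t_0-z_0}^{u\vee(t_0-z_0)}g,
\]
and $\eta(u):=\eta_1(u)+\epsilon(1+(t_0-u)^+)$. The constant $K$ is chosen below. In setting (II) the function $\bar G$ is integrable, so $\eta_1+\epsilon\le\Delta_+$ up to time $t_1$ for a suitable $C_1=C_1(K)$.

Define $Y(u):=y(u+\eta(u))$ for $u\ge t_0-r(t_0)$, and $Y:=X$ earlier. Then $X\le Y$ before $t_0$. Since $\Delta_+\le L/10$ and $\epsilon\le1/10$, Lemma~\ref{lem-res} applies at each $t\in[t_0,t_1]$, with $w\ge1/C$ on $[z_0,z_1]$. The last term of \eqref{res} is non-negative because $X$ and $u+\eta(u)$ are non-decreasing. Hence
\[
\ell^\beta\bigl(Y-\K_fY\bigr)(t)\ge\frac KC\int_{t-z_0}^tg-C\epsilon\bar G(t-t_0)-Ce(\ell).
\]
On $[t-z_0,t]$ we have $g\ge\frac14e(\ell)+\epsilon\bar G(t-t_0)$. So the right side is non-negative once $K$ is large, and Lemma~\ref{lem-comp}(2) gives (1).

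For (2), replace $\eta$ by $-\eta$. Unless $y=y_+$, also add $u^\beta G(u/2)$ to $g(u)$. The last term of \eqref{res} is at most $G(t/2)$, and it is absent for $y_+$. As $\ell(t)\le2u$ for $u\in[t-z_0,t]$, the added part of $g$ absorbs it. Thus $Y\le\K_fY$, and we conclude as before.
\end{proof}

For the rest of this section assume $EZ^{\beta+1}<\infty$ and use setting (II) with $a=\beta-1$. Then
\[
\Delta_\pm\le C_1\bigl(\epsilon+\omega(L)\bigr),\qquad\omega(L):=\int_{L/2}^\infty\bigl(u^{-\beta}+u^\beta G(u/2)\bigr)\dd u\underset{L\to\infty}\longrightarrow0.
\]
Let $X$ be non-decreasing on a coset of $\bS$. Call it \emph{incoming} if $X=\K_{\pt}X$ on $[0,\infty)$ and $X<q_*=X(\infty)$. Call it \emph{outgoing} if it is non-constant, $X=\K_{\pt}X$ everywhere and $X(-\infty)=q_*$. An outgoing $X$ satisfies $X>q_*$, by Lemma~\ref{lem-comp}(2).

\begin{lemma}\label{lem-phase}
If $X$ is incoming, then $s(t):=y_-^{-1}(X(t))-t$ has a finite limit as $t\to\infty$. If $X$ is outgoing, then $s(t):=y_+^{-1}(X(t))-t$ has a finite limit as $t\to-\infty$.
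\end{lemma}

We call this limit the \emph{phase} of $X$.

\begin{proof}
Here $h=0$, and $t\to\infty$ or $t\to-\infty$ according to the case. Put $\varrho(t):=W(X(t))$.

\emph{Step 1.} We claim that $G(r(t))=o(\varrho(t))$ and that, for $0\le u\le r(t)$,
\begin{equation}\label{apriori}
X(t)-X(t-u)\le C(1+u)\varrho(t),\qquad\varrho(t-u)\le C\varrho(t).
\end{equation}
In the incoming case take $t_0$ large and $\epsilon=0$. Lemma~\ref{lem-track}(1) applies to $X(\cdot-t_0)$, and Lemma~\ref{lem-track}(2) applies to $X(\cdot+k)$ for large $k$. So $s$ is bounded near $\infty$ and $\varrho(t)\asymp t^{-\beta}$, which gives the claim. In the outgoing case we use
\begin{equation}\label{incr}
E\bigl[X(t)-X(t-Z)\bigr]=E\varrho(t-Z).
\end{equation}
Now $\varrho$ is non-decreasing near $-\infty$, so $X(t)-X(t-z_0)\le C\varrho(t)$, where we may take $z_0\in\bS$. Summation gives \eqref{apriori}. In both cases, \eqref{apriori} and $W'(q_*)=0$ imply $\varrho(t+u)/\varrho(t)\to1$ for fixed $u$.

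\emph{Step 2.} We claim that $s(t+u)-s(t)\to0$ uniformly in $|u|\le1$. The monotone functions $u\mapsto[X(t+u)-X(t)]/\varrho(t)$ on $\bS$ are locally bounded. By Helly's theorem, every sequence of times has a subsequence along which they converge pointwise to some $g$. Divide \eqref{incr} at time $t+u$ by $\varrho(t)$. Step 1 and dominated convergence give
\[
g(u)-Eg(u-Z)=1,\qquad0\le g(u)-g(u-z)\le C(1+z)\quad(z\ge0).
\]
For $k\in\bS$, the function $D:=g(\cdot+k)-g$ is thus bounded and satisfies $D(u)=ED(u-Z)$. By the Choquet--Deny theorem~\cite{CD}, such a function is constant Haar-almost everywhere on $\bS$. Since $g$ is monotone, it is affine, so $g(u)=u/\mu$. The convergence is then locally uniform. The claim follows because $(y_\pm^{-1})'=(\mu+o(1))/W$ near $q_*$.

\emph{Step 3.} Fix $\epsilon>0$. By Step 2, when $|t_0|$ is large the translate $X(\cdot-s(t_0))$ satisfies the initial bounds in both parts of Lemma~\ref{lem-track}, at time $t_0+s(t_0)$. In the incoming case we get
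\[
|s(t)-s(t_0)|\le C_1\bigl(\epsilon+\omega(t_0/2)\bigr),\qquad t\ge t_0,
\]
so $s$ converges.

In the outgoing case, fix a large $L$ and a time $t^L$ with $X(t^L)<y_+(-2L)$. The lemma gives $|s(t)-s(t_0)|\le C_1(\epsilon+\omega(L))$ as long as $t\ge t_0$ and $t+s(t_0)\le-L$. By the end of this range $X$ exceeds $y_+(-2L)$, so the range contains $[t_0,t^L]$. Let $t_0\to-\infty$ and then $\epsilon\downarrow0$. We find that $s$ oscillates by at most $2C_1\omega(L)$ on $(-\infty,t^L]$, so again $s$ converges.
\end{proof}

\begin{proposition}\label{prop}
There is $\phi=\phi_j$ as in Theorem~\ref{thm-tree}(1) with the following property. Let $h_n>0$ tend to zero. Let $f_n$ be admissible and equal to $F_{\pt+h_n}$ on $J$, with $f_n\to F_{\pt}$ uniformly. Let $X_n$ be non-decreasing on $\bS$ with $X_n=\K_{f_n}X_n$ on $[0,\infty)$. Suppose that $X_n$ converges locally uniformly to an incoming $X$ of phase $s_\infty$. Then, with $t_n:=S_{h_n}-s_\infty$, for every $M$,
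\[
\sup_{t\in\bS\colon|t-t_n|\le M}\bigl|X_n(t)-\phi(t-t_n)\bigr|\longrightarrow0.
\]
\end{proposition}

\begin{proof}
For large $L$ put $\epsilon:=1/L+\sup_{t\ge L/3}|s(t)-s_\infty|$. When $n$ is large, Lemma~\ref{lem-track} applies to $X_n(\cdot-s_\infty)$ and $y_{h_n}$ with $t_0=L$ and $t_1=S_{h_n}-L$. It gives
\[
y_{h_n}(t-\Delta_L)\le X_n(t-s_\infty)\le y_{h_n}(t+\Delta_L),\qquad L\le t\le S_{h_n}-L,
\]
where $\Delta_L$ depends only on $L$ and $X$, and $\Delta_L\to0$ as $L\to\infty$.

Let $k_n$ be a point of $\bS$ nearest to $t_n$. Along a subsequence, $k_n-t_n\to u_0$ and $X_n(k_n+u)\to\psi(u_0+u)$ for all $u\in\bS$. By bounded convergence, $\psi=\K_{\pt}\psi$ on $u_0+\bS$. Moreover,
\begin{equation}\label{zero}
y_+(t-\Delta_L)\le\psi(t)\le y_+(t+\Delta_L),\qquad t<-L.
\end{equation}
So $\psi$ is outgoing with phase zero.

Apply this first to the solutions with past $q_*-\delta$ and $f_n=F_{\pt+h_n}$. Since $S_h$ is continuous and unbounded, every coset $u_0+\bS$ arises for some sequence $h_n$. Choosing one limit on each coset defines $\phi$ on $\R$, and $\phi$ obeys \eqref{zero}. If $\psi$ is any outgoing solution of phase zero and $\epsilon>0$, then
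\begin{equation}\label{squeeze}
\phi(t-\epsilon)\le\psi(t)\le\phi(t+\epsilon)
\end{equation}
near $-\infty$, and so everywhere by Lemma~\ref{lem-comp}(2). In particular $\phi$ is non-decreasing. It is strictly increasing, because $\phi(t)=\phi(t+\epsilon)$ would force the same equality at $t-Z$ a.s., and so at arbitrarily negative times, contrary to \eqref{zero}. Its limit at $\infty$ is a fixed point of $F_{\pt}$, and equals $q_{j+1}$ by comparison with that constant.

To prove continuity, let $D(t):=\phi(t+)-\phi(t-)$ and $\tilde D(t):=\phi(t+2)-\phi(t+1)$. By \eqref{zero} and \eqref{vb}, $D/\tilde D\to0$ at $-\infty$. Put $\lambda(t):=F_{\pt}'(\phi(t+1))$. As long as $\phi(t+2)\in J$, convexity yields
\[
D(t)\le E(\lambda D)(t-Z),\qquad\tilde D(t)\ge E(\lambda\tilde D)(t-Z).
\]
Applying Lemma~\ref{lem-comp}(1) to $(D-\epsilon\tilde D)^+$ for each $\epsilon>0$ shows that $D=0$ in this range. Applying it to $D$ then shows that $D\equiv0$.

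Now \eqref{squeeze} forces $\psi=\phi$. Together with Lemma~\ref{lem-phase}, this proves the uniqueness assertion of Theorem~\ref{thm-tree}(1). It also identifies all subsequential limits above. Their convergence is locally uniform, by monotonicity and the continuity of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tree}(1) and (2)]
Part (1) is contained in Proposition~\ref{prop}. For $j=1$, apply the proposition to $X_n=Q_{\pt+h_n}$ and $X=Q_{\pt}$. By \eqref{Sh}, $Q_{\pt+h}(t)-\phi_1(t-t_1(h))\to0$ on bounded windows around $t_1(h)=\mu A_1(h)+c_1$.

Suppose the analogous statement holds for $j-1$. If $\bS=\R$, apply the proposition at $q_j$ to $Q_{\pt+h}(t_{j-1}(h)+\cdot)$. This converges to $\phi_{j-1}$, which is incoming for $q_j$, and we get the statement for $j$ with a constant $c_j$.

If $\bS=\Z$, define $t_j(h)$ by $Q_{\pt+h}(k)=\phi_j(k-t_j(h))$, where $k$ is the first time at which $Q_{\pt+h}\ge(q_j+q_{j+1})/2$. Along any sequence on which the fractional part of $t_{j-1}(h)$ converges, $Q_{\pt+h}(\lfloor t_{j-1}(h)\rfloor+\cdot)$ converges to a translate of $\phi_{j-1}$. So along it the statement for $j$ holds and $t_j-t_{j-1}-\mu A_j$ converges. Every sequence has such a subsequence, so the statement holds with bounded $c_j$.

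The two functions compared in \eqref{main} are monotone and agree asymptotically on bounded windows around $0,t_1(h),\dots,t_m(h)$. Between large windows their increments are small, and $Q_{\pt+h}(\infty)\to q_{m+1}$. This gives \eqref{main}. Convergence on these windows passes to $P$ by bounded convergence, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mathcal E$ be the event that the root is eventually occupied at $\pt$. It does not depend on the delays. On $\mathcal E$, the time $T$ is at most its value at $\pt$ and so is tight. For fixed $K$,
\[
P(\mathcal E^c,\,T\le K)\le P_{\pt+h}(K)-P_{\pt}(K)\to0.
\]
By Theorem~\ref{thm-tree}(2), $T-\mu\alpha h^{-1/2}$ is therefore tight on $\mathcal E^c$. By the recursion for $T$ and induction on the radius, $R$ is the occupation time of the root for $Z\equiv1$. So the same two statements hold for $R$, with $1$ in place of $\mu$.
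\end{proof}

\section{Necessity of the moment condition}
\noindent
Vertices that became ready early and are still waiting at time $t$ lower the effective value of $h$ by a multiple of $G(t)$. We now show that this delays the transition by an unbounded amount unless $EZ^\kappa<\infty$.

\begin{proof}[Proof of the converse in Theorem~\ref{thm-tree}]
Fix $j$ and keep the notation of Section~\ref{sec3}. We must show $EZ^{\beta+1}<\infty$. Let $q':=0$ if $j=1$, and pick $q'\in(q_{j-1},q_j)$ otherwise. Put $q'':=F_{\pt}(q')\in(q',q_*)$ and take $\delta\le q_*-q''$.

Let $X_h$ be the solution for $F_{\pt+h}$ with past $q'$, redefined to equal $q''$ at negative times. It is still non-decreasing. Since $F_{\pt+h}(q'')-F_{\pt+h}(q')$ is bounded below by some $c_0>0$,
\begin{equation}\label{deficit}
X_h\le\K_{\pt+h}X_h-c_0G\qquad\text{on }[0,\infty).
\end{equation}
By Lemma~\ref{lem-comp}(2), $X_h$ dominates $Q_{\pt+h}$ viewed from the first time $t\ge0$ at which it reaches $q'$. So \eqref{hit} implies that, for some $C_2$ and all small $h$,
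\begin{equation}\label{fast}
X_h(t_*)\ge q_*+\delta,\qquad t_*:=\mu A(h)+C_2\asymp h^{-1/\beta}.
\end{equation}

\emph{Step 1: all moments of order less than $\beta+1$ are finite.} Use setting (I) and put $\Gamma(t):=\int_1^te$. Then $\Gamma(t)\to\infty$ and $\Gamma(t)=o(t)$. Let $h':=\max\{h/2,\,h-c_0G(t_*)\}$. By \eqref{deficit}, $X_h\le\K_{\pt+h'}X_h$ on $[0,t_*]$.

Apply Lemma~\ref{lem-track}(1) to $X_h(\cdot-L)$ and $y_{h'}$, with $t_0=L:=10C_1\Gamma(S_{h'})$. It shows that $X_h(t-L)<q_*+\delta$ for $t\le\min(t_*+L,S_{h'}-L)$. So \eqref{fast} forces $S_{h'}\le t_*+2L$, and by \eqref{Sh},
\[
A(h')-A(h)\le C\Gamma(t_*).
\]
As $-A'(h)\asymp h^{-1-1/\beta}$, we get $h-h'\le Ct_*^{-\beta-1}\Gamma(t_*)=o(h)$. Hence $h-h'=c_0G(t_*)$. Since $t_*$ takes all large values,
\begin{equation}\label{boot}
G(t)\le Ct^{-\beta-1}\Gamma(t)\qquad\text{for all large }t.
\end{equation}

If $EZ^{1+a}<\infty$ for some $a\in[0,1]$, then $e(\ell)\le C\ell^{-a}$ and $\Gamma(t)\le Ct^{1-a}\log t$. By \eqref{boot}, all moments of order less than $\beta+a$ are then finite. Start from $a=0$. Since $\beta>1$, finitely many repetitions reach $a=1$, which proves the claim.

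\emph{Step 2.} We may now use setting (II), decreasing $\delta$ if needed. Suppose $EZ^{\beta+1}=\infty$. Take $h=0$, $y=y_-$, $\epsilon=0$ and a large $t_0=L$. In the proof of Lemma~\ref{lem-track}(1), applied to $X:=X_0(\cdot-t_0)$, replace $\eta$ by $\eta_1-\zeta$, where
\[
\zeta(t):=c'\int_{t_0}^{t\vee t_0}u^\beta G(2u)\dd u.
\]
Then $\zeta(t)\to\infty$. By Step 1, $\zeta'\le1/100$ when $c'>0$ is small, so Lemma~\ref{lem-res} still applies and $u+\eta(u)$ still increases. On $[t/2,t]$ we have $\zeta'\le c't^\beta G(t)$. So $\zeta$ lowers \eqref{res} by at most $Cc'G(t)$. For small $c'$ and $t\ge t_0$, this and \eqref{deficit} give
\[
(Y-\K_{\pt}Y)(t)\ge-c_0G(t)\ge(X-\K_{\pt}X)(t).
\]
Thus $X\le Y$. In particular, for each $M>0$ we have $X_0(u+M)\le y_-(u)$ for all large $u$.

Now take $\epsilon=1/10$ and fix $L\ge L_0$ so large that $\Delta_+\le L/10$ for all $h$. Given $M$, choose a large $t_0\ge L$. For small $h$, continuity in $h$ gives $X_h(u+M)\le y_h(u+\epsilon)$ on $[t_0/2,t_0)$. By Lemma~\ref{lem-track}(1), $X_h(t+M)<q_*+\delta$ for $t\le S_h-L$. Hence $t_*\ge S_h-L+M$. As $M$ is arbitrary and $L$ is fixed, this contradicts \eqref{Sh}.
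\end{proof}

\section{Random regular graphs}\label{sec5}
\noindent
Let $b>\theta\ge2$, $d:=b+1$ and $EZ^3<\infty$. Write $\phi$, $\Pi$ and $t(h)=\mu\alpha h^{-1/2}+c_1$ for the objects that Theorem~\ref{thm-tree} provides on the regular tree. Set $t(h):=\infty$ for $h\le0$, and
\begin{equation}
\sigma^2:=(1-\pt)^2\,\frac{(d-2)\,\qt}{d\,(1-\qt)}.
\end{equation}
Run the process on a uniformly random simple $d$-regular graph with $n$ vertices, $dn$ even, from density $p=\pt+h_n$. Let $\rho_n(t)$ be the fraction of occupied vertices at time $t$.

\begin{theorem}\label{thm-graph}
For every real sequence $h_n\to0$ there are random times $\tau_n\in\R\cup\{\infty\}$ such that
\begin{equation}\label{shape}
\sup_{t\in\bS}\bigl|\rho_n(t)-P_{\pt}(t)-\bigl[\Pi(t-\tau_n)-\Pi(-\infty)\bigr]\bigr|\longrightarrow0\quad\text{in probability}.
\end{equation}
With $N$ standard normal, they satisfy the following.
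\begin{enumerate}
\item If $nh_n^3\to\infty$, then $\tau_n-t(h_n)\to0$ in probability.
\item If $\sqrt n\,h_n\to\infty$ and $nh_n^3=O(1)$, then $\sqrt{nh_n^3}\,\bigl(\tau_n-t(h_n)\bigr)\Rightarrow\frac12\mu\alpha\sigma N$.
\item If $\sqrt n\,h_n\to\lambda\in[-\infty,\infty)$, then $n^{-1/4}\tau_n\Rightarrow\mu\alpha\bigl((\lambda+\sigma N)^+\bigr)^{-1/2}$ in $[-\infty,\infty]$, and $P(\tau_n=\infty)\to P(\lambda+\sigma N<0)$.
\end{enumerate}
\end{theorem}

Every sequence $h_n\to0$ has a subsequence in one of these three cases.

We work first in the configuration model, where the $dn$ half-edges are paired uniformly and edges count with multiplicity. We allow a bounded number of pairs to be prescribed in advance, in any deterministic way. The vertices they touch change each count below by $O(1)$, and we ignore them until the last step.

Give the half-edges independent uniform labels $U_e\in(0,1)$. Whenever some occupied vertex has an unpaired half-edge, select one by a fixed rule and call it the \emph{source}. Pair it at once with the \emph{target}, which is the other unpaired half-edge of least label. When the dynamics has stopped, complete the pairing in the same way, using any fixed rule for the sources. The resulting pairing is uniform.

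Let $X(t)$ be the largest target label used by time $t$, or zero if there is none; the completion does not count. Let $\bar U_v$ be the $\theta$-th smallest label at the vertex $v$. The paired half-edges of a vacant vertex are exactly those with label at most $X(t)$. Hence
\begin{equation}\label{vacant}
v\text{ is vacant at time }t\ge0\iff v\text{ is initially vacant and }\bar U_v>X(t-Z_v).
\end{equation}

Let $\Lambda(x)$ be the number of unpaired half-edges once all targets of label at most $x$ have been used. Let $D(x,t)$ count the half-edges of label above $x$ at vertices that are vacant at time $t$. Then
\begin{equation}\label{count}
\Lambda(x)\ge D(x,t)\ \text{ if }x\le X(t),\qquad\Lambda(x)\le D(x,t)+1\ \text{ if }x\ge X(t).
\end{equation}
Indeed, in the first case the half-edges counted by $D(x,t)$ are unpaired at level $x$. In the second case every half-edge unpaired at level $x$ is counted by $D(x,t)$, except perhaps the pending source.

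Regard $x$ as time. Reveal the initial states and delays at $x=0$, and each label when $x$ reaches it. Then $\Lambda$ drops by two at rate $(\Lambda-1)^+/(1-x)$. So, for $x$ bounded away from one,
\begin{equation}\label{mart}
\Lambda(x)=(1-x)^2\bigl(dn+M(x)\bigr)+O(1),\qquad\langle M\rangle_x=4\int_0^x\frac{(\Lambda(u)-1)^+}{(1-u)^5}\dd u\le Cn,
\end{equation}
where the martingale $M$ is the compensated sum of $-2(1-U_e)^{-2}$ over the targets. By Doob's inequality, $\Lambda(x)-dn(1-x)^2=O_P(\sqrt n)$ uniformly in such $x$.

Let $k_n$ be the first time at which $\rho_n\ge(1+\Pi(-\infty))/2$, and define
\[
\tau_n:=k_n-\Pi^{-1}(\rho_n(k_n)).
\]
We put $\tau_n:=\infty$ if $k_n=\infty$, and $\tau_n:=0$ if $\rho_n(k_n)=1$.

\begin{lemma}\label{lem-shape}
In the configuration model \eqref{shape} holds, and
\begin{equation}\label{Xshape}
\sup_{t\in\bS}\bigl|X(t)-Q_{\pt}(t)-[\phi(t-\tau_n)-\qt]\bigr|\longrightarrow0\quad\text{in probability}.
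\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\colon(0,\infty)\to[0,x]$ be non-increasing. Count the half-edges with $U_e>x$ at initially vacant vertices $v$ with $\bar U_v>\varphi(Z_v)$. The mean of this count is
\begin{equation}\label{mean}
dn(1-x)\bigl(1-EF_p(\varphi(Z))\bigr).
\end{equation}
The count is within $o_P(n)$ of its mean, uniformly in $x$ and $\varphi$. To see this, cut $(0,\infty)$ into finitely many points and open intervals, each interval having $Z$-probability at most $1/k$. Every $\varphi$ lies between two step functions on this partition, with values in $k^{-1}\Z$, whose means differ by at most $3/k$. There are finitely many of these. Round $x$ as well, and apply monotonicity and the law of large numbers. The same argument and \eqref{vacant} give $\rho_n=\K_{F^\circ_p}X+o_P(1)$ uniformly on $[0,\infty)$.

Fix $\bar x<1$. While $X(t)\le\bar x$, use \eqref{count} with $x=X(t)$ and $\varphi=X(t-\cdot)$ to get $X-\K_pX=o_P(1)$. At the first time when $X(t)>\bar x$, use the first inequality in \eqref{count} with $x=\bar x$. It gives $\K_pX\ge\bar x-o_P(1)$ from then on. Since $\bar x$ is arbitrary,
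\[
\sup_{t\ge0}|X-\K_{\pt}X|\to0\quad\text{in probability}.
\]

It remains to consider deterministic non-decreasing $X_n$ that vanish at negative times and for which this supremum tends to zero. By Lemma~\ref{lem-comp}(3), $X_n\to Q_{\pt}$ locally uniformly. Along a subsequence, $X_n(\infty)$ tends to a fixed point, that is, to $\qt$ or $1$. In the first case $X_n\to Q_{\pt}$ uniformly. In the second case, recenter $X_n$ at the time it crosses $(1+\qt)/2$. Any subsequential limit is outgoing, and so is a translate of $\phi$. By monotonicity, \eqref{Xshape} and \eqref{shape} hold with some centering. Since $\Pi$ is continuous and strictly increasing, this centering is $\tau_n+o(1)$.
\end{proof}

Next we identify the Gaussian variable. Put $s:=1-\qt$, and let $L_v$ be the number of labels at $v$ that exceed $\qt$. Let $H_v:=L_v$ if $v$ is initially vacant and $\bar U_v>\qt$, and $H_v:=0$ otherwise. Define
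\[
\Xi_*:=\Lambda(\qt)-dns^2-\sum_v(H_v-EH_v),\qquad N_n:=\frac{(1-\pt)\,\Xi_*}{d\sigma s^2\sqrt n}.
\]

\begin{lemma}\label{lem-clt}
$N_n\Rightarrow N$.
\end{lemma}

\begin{proof}
Let $m_v(x)$ be the conditional expectation of $H_v$ at level $x$. Reveal the initial states one at a time, before the labels. Then $\Xi_*$ is, up to $O(1)$, the value at $\qt$ of the martingale $s^2M-\sum_v(m_v-EH_v)$, which has bounded jumps. By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, it suffices to show that its bracket divided by $n$ tends in probability to
\[
\frac{d^2\sigma^2s^4}{(1-\pt)^2}=d(d-2)s^3(1-s).
\]

By \eqref{mart}, $\langle s^2M\rangle/n\to2ds^2(1-s^2)$. The $\langle m_v\rangle$ are i.i.d.\ and bounded, with mean $\Var H_v$. Before the completion stage, $m_v$ can jump only when a half-edge of $v$ is a target. Until then, $\langle s^2M,m_v\rangle=\sum_{e\in v}\langle\psi_e,m_v\rangle$, where
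\[
\psi_e(x):=-2s^2\Bigl[\frac{1_{\{U_e\le x\}}}{(1-U_e)^2}-\int_0^{x\wedge U_e}\frac{\dd u}{(1-u)^3}\Bigr].
\]
By Lemma~\ref{lem-shape} the completion starts above level $\qt-o_P(1)$, so it changes the brackets only by $o_P(n)$. The variable $\psi_e(\qt)$ has mean zero and equals $1-s^2$ on $\{U_e>\qt\}$. Its conditional mean given that event or its complement is therefore $(1+s)(1_{\{U_e>\qt\}}-s)$. So the i.i.d.\ variables $\sum_{e\in v}\langle\psi_e,m_v\rangle$ have mean $(1+s)\Cov(L_v,H_v)$.

All these moments are continuous in $p$, and we evaluate them at $\pt$. As a function of the binomial parameter $s$, we have $EH_v=ds(1-F_{\pt}(1-s))$. Since $F_{\pt}(\qt)=\qt$ and $F_{\pt}'(\qt)=1$, this has value $ds^2$ and derivative $2ds$. Hence
\[
\Cov(L_v,H_v)=s(1-s)\cdot2ds,\qquad\Var H_v=2ds^2(1-s)+d^2s^3(1-s),
\]
where we used $H_v^2=L_vH_v$. The limit of the bracket divided by $n$ is thus
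\[
2ds^2(1-s^2)+\Var H_v-4ds^2(1-s^2)=d(d-2)s^3(1-s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-sand}
For $\gamma\in\R$ and $\epsilon>0$, let $h_n^\pm:=h_n+(\gamma\pm\epsilon)\sigma n^{-1/2}$. Then
\[
P\bigl(N_n\le\gamma,\ \tau_n<t(h_n^+)-\epsilon\bigr)\to0,\qquad P\bigl(N_n\ge\gamma,\ \tau_n>t(h_n^-)+\epsilon\bigr)\to0.
\]
\end{lemma}

\begin{proof}
Let $\chi\colon[0,1]\to[0,1]$ be Lipschitz, equal to zero within distance $\delta$ of $\qt$ and to one beyond distance $2\delta$. Put
\[
f_n^\pm:=\min\bigl\{1,\ F_{\pt+h_n^\pm}\pm Kn^{-1/2}\chi\bigr\}.
\]
These are admissible for large $n$, because $B'>0$ on $(0,1)$. Let $Y^\pm$ be the corresponding solutions with past $0$. We write $Y$ for either one, and consider only times $t\ge0$ with $Y(t)\le\phi(2)$. At these times the truncation at $1$ plays no role.

Let $D^Y(t)$ be the count in \eqref{mean} with $x=Y(t)$ and $\varphi=Y(t-\cdot)$. Then
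\begin{equation}\label{balance}
\Lambda(Y(t))-D^Y(t)=\Xi(t)-dn\bigl(1-Y(t)\bigr)\bigl(Y-\K_pY\bigr)(t),
\end{equation}
where $\Xi(t):=\Lambda(Y(t))-dn(1-Y(t))^2-(D^Y(t)-ED^Y(t))$. By construction,
\begin{equation}\label{margin}
\sqrt n\,\bigl(Y^\pm-\K_pY^\pm\bigr)(t)=E\bigl[(\gamma\pm\epsilon)\sigma(1-B)\pm K\chi\bigr]\bigl(Y^\pm(t-Z)\bigr).
\end{equation}

Call $t$ \emph{central} if $E\chi(Y(t-Z))\le\delta$. At such times, for large $n$, both $E|Y(t-Z)-\qt|$ and $|Y(t)-\qt|$ are at most $C\delta$. We claim that, for large $n$ and with $C$ independent of $K$ and $\delta$,
\begin{equation}\label{noise}
E\sup_t|\Xi(t)|\le C\sqrt n,\qquad E\sup_{t\text{ central}}|\Xi(t)-\Xi_*|\le C\sqrt{n\delta}.
\end{equation}
For the terms with $\Lambda$, this is Doob's inequality and \eqref{mart}. The count $D^Y(t)$ is a sum of $d$ counts, one for each position of a half-edge at its vertex. Each of them counts $n$ independent copies of an event that decreases with $t$. For a nested family of events of probability at most $\eta$, the centered count has expected supremum at most $C\sqrt{n\eta}$; this follows by symmetrization and Doob's inequality for a simple random walk. Taking $\eta=1$ gives the first bound. At central times the events differ from their versions for $Y\equiv\qt$ with probability at most $C\delta$. Apply the inequality to the differences from one fixed central time, and Chebyshev's inequality at that time. This gives the second bound.

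Recall that $1-B(\qt)=s/(1-\pt)$. By \eqref{margin}, at central times the term subtracted in \eqref{balance} for $Y^+$ is at least
\[
\frac{d\sigma s^2}{1-\pt}\,(\gamma+\epsilon-C\delta)\sqrt n.
\]
At other times it is at least $(K\delta/C-C)\sqrt n$. The symmetric bounds hold for $Y^-$. Given $\epsilon'>0$, choose $\delta$ small and then $K$ large. By \eqref{noise}, outside an event of probability $\epsilon'$ and for some $c''>0$, at all times considered,
\begin{align*}
\Lambda(Y^+(t))&\le D^{Y^+}(t)-c''\sqrt n&&\text{if }N_n\le\gamma,\\
\Lambda(Y^-(t))&\ge D^{Y^-}(t)+c''\sqrt n&&\text{if }N_n\ge\gamma.
\end{align*}

The first inequality implies $X\le Y^+$. Indeed, let $z:=\min_vZ_v>0$ and suppose $X\le Y^+$ up to time $t-z$. Then $D(Y^+(t),t)\ge D^{Y^+}(t)$ by \eqref{vacant}, so $X(t)>Y^+(t)$ would contradict \eqref{count}. Induction in steps of length $z$ proves the claim. In the same way, the second inequality implies $X\ge Y^-$.

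We may assume that each of $h_n^\pm$ is either always positive or never positive. If $h_n^+\le0$, then $Y^+\le\qt$ at all times, and \eqref{Xshape} gives $\tau_n=\infty$ outside an event of vanishing probability. If $h_n^-\le0$, the second assertion is empty.

If $h_n^\pm>0$, Proposition~\ref{prop}, with $J$ inside the zero set of $\chi$, applies to both $Y^\pm$ and $Q_{\pt+h_n^\pm}$. They have the same incoming limit $Q_{\pt}$. So at a time $t\in\bS\cap[t(h_n^\pm),t(h_n^\pm)+1)$ we have
\[
Y^\pm(t)=\phi\bigl(t-t(h_n^\pm)\bigr)+o(1)<\phi(2).
\]
Compare this with \eqref{Xshape}. Since $\phi$ is strictly increasing, $X\le Y^+$ gives $\tau_n\ge t(h_n^+)-o_P(1)$, and $X\ge Y^-$ gives $\tau_n\le t(h_n^-)+o_P(1)$. As $\epsilon'$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-graph}]
In the three cases we have, respectively,
\begin{gather*}
t(h_n^\pm)-t(h_n)\to0,\qquad\sqrt{nh_n^3}\,\bigl(t(h_n^\pm)-t(h_n)\bigr)\to-\tfrac12\mu\alpha\sigma(\gamma\pm\epsilon),\\
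n^{-1/4}t(h_n^\pm)\to\mu\alpha\bigl((\lambda+\sigma(\gamma\pm\epsilon))^+\bigr)^{-1/2}.
\end{gather*}
Letting $\epsilon\downarrow0$, Lemmas~\ref{lem-shape}--\ref{lem-sand} prove the theorem for the configuration model.

Let $\mathcal L_n$ be the number of loops and pairs of parallel edges. Given $\mathcal L_n=0$, the graph is uniform among simple graphs. The factorial moments of $\mathcal L_n$ converge to those of a Poisson law with mean $(d^2-1)/4$ \cite{Bol}. In particular $P(\mathcal L_n=0)$ stays bounded away from zero, so convergence in probability carries over to simple graphs.

Let $\mathcal E_n$ be an event in one of the limit laws for $\tau_n$, with $P(\mathcal E_n)\to a>0$. We have proved that the same limit holds given any bounded set of prescribed pairs. The $k$-th falling factorial of $\mathcal L_n$ is a sum of indicators of sets of at most $2k$ pairs. So conditioning on $\mathcal E_n$ does not change the limits of the factorial moments, and $P(\mathcal L_n=0\mid\mathcal E_n)$ has the same limit as $P(\mathcal L_n=0)$. Hence $P(\mathcal E_n\mid\mathcal L_n=0)\to a$.
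\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M.~Aizenman and J.L.~Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} \textbf{21} (1988), 3801--3813.
\bibitem{BPP} J.~Balogh, Y.~Peres and G.~Pete, Bootstrap percolation on infinite trees and non-amenable groups, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 715--730.
\bibitem{BP} J.~Balogh and B.~Pittel, Bootstrap percolation on the random regular graph, \emph{Random Structures Algorithms} \textbf{30} (2007), 257--286.
\bibitem{Bax} G.J.~Baxter, S.N.~Dorogovtsev, K.-E.~Lee, J.F.F.~Mendes and A.V.~Goltsev, Critical dynamics of the $k$-core pruning process, arXiv:1505.05484.
\bibitem{BS} M.~Biskup and R.H.~Schonmann, Metastable behavior for bootstrap percolation on regular trees, \emph{J. Stat. Phys.} \textbf{136} (2009), 667--676.
\bibitem{Bol} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} \textbf{1} (1980), 311--316.
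\bibitem{BGHJP} B.~Bollob\'as, K.~Gunderson, C.~Holmgren, S.~Janson and M.~Przykucki, Bootstrap percolation on Galton--Watson trees, \emph{Electron. J. Probab.} \textbf{19} (2014), no.~13.
\bibitem{CLR} J.~Chalupa, P.L.~Leath and G.R.~Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} \textbf{12} (1979), L31--L35.
\bibitem{CD} G.~Choquet and J.~Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} \textbf{250} (1960), 799--801.
\bibitem{Dou} A.~Douady, Does a Julia set depend continuously on the polynomial?, \emph{Proc. Sympos. Appl. Math.} \textbf{49} (1994), 91--138.
\bibitem{EK} S.N.~Ethier and T.G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FM} P.C.~Fife and J.B.~McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} \textbf{65} (1977), 335--361.
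\bibitem{Gao} P.~Gao, The stripping process can be slow: part II, arXiv:1505.02804.
\bibitem{GM} P.~Gao and M.~Molloy, The stripping process can be slow: part I, arXiv:1501.02695.
\bibitem{J} S.~Janson, On percolation in random graphs with given vertex degrees, \emph{Electron. J. Probab.} \textbf{14} (2009), 86--118.
\bibitem{JL} S.~Janson and M.J.~Luczak, Asymptotic normality of the $k$-core in random graphs, \emph{Ann. Appl. Probab.} \textbf{18} (2008), 1085--1137.
\bibitem{R} A.~Rodionov, Finite-size ignition laws near a vanishing branching deficit on near-regular simple graphs, arXiv:2610.38912.
\bibitem{Sh} A.~Shapira, Metastable behavior of bootstrap percolation on Galton--Watson trees, arXiv:1706.08390.
\end{thebibliography}

\end{document}
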